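\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introprop}[introthm]{Proposition}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
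\newcommand{\cU}{\mathcal{U}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\covm}{\operatorname{cov}(\mathrm{meager})}

\begin{document}

\title[Factors without irreducible injective subfactors]{Factors of every continuous type without irreducible injective subfactors or semiregular masas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the theorems of Popa and Longo on the existence of irreducible injective subfactors and semiregular masas fail without separability, in each of the types $\mathrm{II}_1$, $\mathrm{II}_\infty$, and $\mathrm{III}_\lambda$. In fact, there is a single $\mathrm{II}_1$ factor of density character $\aleph_1$ whose tensor product with any separable factor contains neither kind of subalgebra. We also construct hyperfinite factors of all these types with no semiregular masa. The constructions take place in ZFC, and the subalgebras are not assumed to admit normal conditional expectations. In the other direction, Martin's axiom and the failure of the continuum hypothesis imply that every $\mathrm{II}_1$ counterexample of density character $\aleph_1$ has property Gamma.
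\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

This paper concerns two existence questions about a factor $M$. Does $M$ contain an injective subfactor $Q$ that is \emph{irreducible}, meaning that $Q' \cap M = \C$? And does $M$ contain a maximal abelian $*$-subalgebra (masa) that is \emph{semiregular}, meaning that its normalizer generates a factor? Relative commutants of hyperfinite subfactors were first studied by Fuglede and Kadison \cite{FuK51}, and semiregular masas were introduced by Dixmier \cite{Dix54}. Subalgebras of either kind allow one to push an element of $M$ into the scalars by averaging in amenable directions; see \cite[\S 0]{Pop21} for the history and applications of this principle.

When $M$ has separable predual, both answers are positive. Popa proved this for $\mathrm{II}_1$ factors in his work on a problem from Kadison's Baton Rouge list \cite{Pop81}, and the remaining types were settled by Longo \cite{Lon84} and Popa \cite{Pop84} in their solutions of the factorial Stone--Weierstrass problem. Popa later showed that in a continuous factor the subfactor can always be taken to be the hyperfinite $\mathrm{II}_1$ factor $R$ \cite[Corollary 1.3]{Pop21}. Recent work on the bicentralizer problem has produced much stronger relative versions \cite{Mar26,OAI26}. For instance, \cite{OAI26} shows that an inclusion $N \subseteq M$ with expectation and with separable preduals contains an injective subalgebra $Q \subseteq N$ with expectation such that $Q' \cap M = N' \cap M$.

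Without separability, these statements need to be interpreted with some care. A factor may have no separable irreducible subalgebra at all, so $Q$ must be allowed to be nonseparable. Also, the relative version fails for the inclusion of $L(\F_2)$ into its ultrapower, since an ultrapower has no separable masas \cite{Pop81}. These observations do not answer the two questions above, and to our knowledge no answer has been published. The closest results concern \emph{regular} masas. Popa showed that there are none in the factors of uncountable free groups or in ultrapowers of $\mathrm{II}_1$ factors \cite{Pop83}, and Suzuki used transfinite wreath products to construct a prime hyperfinite $\mathrm{II}_1$ factor with none \cite{Suz18}. For other pathologies of nonseparable hyperfinite factors, see \cite{FaK15,FH19}. However, free group factors and ultrapowers do contain semiregular masas and irreducible injective subfactors (Remark \ref{rmk: known examples}).

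Our aim is to answer both questions in the negative for every type other than type $\mathrm{I}$.

\subsection{Results}

We write $\cN_M(A)$ for the group of unitaries $v \in M$ with $vAv^* = A$. If $A$ is a masa, then $\cN_M(A)' \cap M$ lies in $A$, so it is the center of $\cN_M(A)''$. Thus $A$ is semiregular if and only if $\cN_M(A)' \cap M = \C$; in particular, we count regular masas as semiregular. The first theorem says that both kinds of subalgebras can be eliminated from any factor by tensoring with a suitable group factor.

\begin{introthm} \label{thm: main}
For every uncountable regular cardinal $\kappa$, there is an icc group $\Lambda$ of cardinality $\kappa$ with the following property. Let $N$ be a factor acting on a Hilbert space of dimension less than $\kappa$, and let $M = N \ovt L(\Lambda)$. Then:
\begin{enumerate}
\item Every injective von Neumann subalgebra of $M$ commutes with a diffuse abelian subalgebra of $M$. Hence $M$ has no irreducible injective subfactor.
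\item For every masa $A \subseteq M$, the algebra $\cN_M(A)''$ has diffuse center. Hence $M$ has no semiregular masa.
\end{enumerate}
\end{introthm}

Taking $\kappa = \aleph_1$ gives counterexamples of the smallest possible size.

\begin{introcor} \label{cor: types}
In each of the types $\mathrm{II}_1$, $\mathrm{II}_\infty$, and $\mathrm{III}_\lambda$ for $0 \leq \lambda \leq 1$, there is a $\sigma$-finite factor $M \cong M \ovt R$ of density character $\aleph_1$ with no irreducible injective subfactor and no semiregular masa. Moreover, every maximal injective subalgebra of $M$ has diffuse center.
\end{introcor}

The infinite types do not reduce to the finite one. Already in $B(\ell^2) \ovt L(\Lambda)$, an injective subalgebra need not be the range of a normal conditional expectation. Such subalgebras are essential to the separable theory: a copy of $R$ in a type $\mathrm{II}_\infty$ factor, for example, cannot be both irreducible and with expectation. They fall outside the scope of the usual intertwining and absorption theorems, such as \cite{BH18}, and the proofs below are designed to include them.

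An injective factor is of course an irreducible injective subfactor of itself. It can nevertheless fail to have a semiregular masa, even if it is hyperfinite in the strongest sense. This strengthens Suzuki's result on regular masas.

\begin{introthm} \label{thm: hyperfinite}
There is a locally finite icc group $\Gamma$ of cardinality $\aleph_1$ such that, for every factor $N$ with separable predual and every masa $A$ in $M = N \ovt L(\Gamma)$, the algebra $\cN_M(A)''$ has diffuse center.

In particular, each of the types $\mathrm{II}_1$, $\mathrm{II}_\infty$, and $\mathrm{III}_\lambda$ for $0 \leq \lambda \leq 1$ contains a $\sigma$-finite factor of density character $\aleph_1$ that is generated by an upward directed family of finite-dimensional subalgebras and has no semiregular masa.
\end{introthm}

Let us describe the mechanism. Both groups are built by transfinitely alternating two operations: taking the direct product with an infinite abelian group $Z_\alpha$, and embedding the result almost malnormally in a larger group. The subgroup $H_\alpha$ generated by the first $\alpha$ stages and all of the $Z_\beta$ has infinite center, whereas the whole group is icc. So it is enough to trap a given subalgebra in $N \ovt L(H_\alpha)$ for some $\alpha$. This is automatic for separable subalgebras, but the subalgebras we must consider can be as large as $M$.

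For Theorem \ref{thm: main}, we let $\Lambda$ act on a tree. An injective subalgebra gives finitely additive measures on the vertices, and each of these charges only countably many branches. The use of non-normal states or expectations together with projections onto branches comes from Boutonnet--Carderi \cite{BC15}, Ozawa \cite{Oza15}, and Boutonnet--Houdayer \cite{BH18}. Here we take the expectation onto the \emph{commutant} of the subalgebra, which requires no normality, and a counting argument replaces the intertwining hypothesis. For Theorem \ref{thm: hyperfinite}, the group is a variant of Suzuki's iterated wreath products, and abelian subalgebras are trapped by a closing-off argument.

The $\mathrm{II}_1$ factors in these theorems have property Gamma. Our last result shows that this cannot be avoided in a ZFC construction of density character $\aleph_1$. Let $\covm$ be the least number of meager sets that cover the real line; Martin's axiom implies that it equals $2^{\aleph_0}$ (see \cite{BJ95}).

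\begin{introprop} \label{prop: positive}
Let $M$ be a $\mathrm{II}_1$ factor of density character less than $\covm$. If $M$ has a separable irreducible subalgebra, then it has a semiregular masa and an irreducible copy of $R$. This applies whenever $M$ does not have property Gamma.
\end{introprop}

We do not know whether a $\mathrm{II}_1$ factor without property Gamma of larger density character can be a counterexample.

\subsection{Notation}

For background on von Neumann algebras we refer to \cite{Tak03}, and for groups acting on trees to \cite{Ser80}. We use the following conventions:
\begin{itemize}
\item Subalgebras are unital von Neumann subalgebras. Separability and density character refer to the predual, and weak convergence refers to the weak operator topology.
\item An algebra $Q \subseteq B(H)$ is \emph{injective} if there is a conditional expectation, not necessarily normal, from $B(H)$ onto $Q$. This does not depend on the faithful normal representation, and $Q$ is injective if and only if $Q'$ is \cite[Chapter XV]{Tak03}.
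\item For a discrete group $G$, the algebra $L(G)$ is generated by the left translations $u_g$ on $\ell^2(G)$, and $\tau$ is its canonical trace. It is a $\mathrm{II}_1$ factor when $G$ is nontrivial and \emph{icc}, that is, all nontrivial conjugacy classes are infinite.
\item A subgroup $L \leq G$ is \emph{almost malnormal} if $L \cap gLg^{-1}$ is finite for all $g \in G \setminus L$.
\end{itemize}

Let $K$ be a Hilbert space with a fixed orthonormal basis, and let $e_{ij}$ be the corresponding matrix units. An element $x$ of $B(K) \ovt L(G)$ has Fourier coefficients $\hat{x}(g) \in B(K)$ given by
\[
\ip{\hat{x}(g) \eta, \zeta} = \ip{x(\eta \otimes \delta_1), \zeta \otimes \delta_g}.
\]
A bounded sequence $x_n$ converges weakly to $x$ if and only if $\hat{x}_n(g)_{ij} \to \hat{x}(g)_{ij}$ for all $g$, $i$, $j$. For a subgroup $S \leq G$, the algebra $B(K) \ovt L(S)$ consists of the elements whose coefficients vanish outside $S$. Deleting the coefficients outside $S$ defines a faithful normal conditional expectation onto this subalgebra.

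We denote by $\Tr$ the tensor product of the usual trace on $B(K)$ with $\tau$, and by $\norm{\cdot}_2$ the associated norm. The expectations just described preserve $\Tr$, and the elements $e_{ij} \otimes u_g$ form an orthonormal basis of the $L^2$-space. We identify $B(K)$ with $B(K) \otimes 1$ and $L(G)$ with $1 \otimes L(G)$.

\subsection{Organization}

The remaining sections have the following contents:
\begin{itemize}
\item \S \ref{sec: towers} constructs the two groups and shows that trapping a masa also traps its normalizer.
\item \S \ref{sec: injective} locates the injective subalgebras by means of a tree, and proves Theorem \ref{thm: main} and Corollary \ref{cor: types}.
\item \S \ref{sec: abelian} locates the abelian subalgebras without using a tree, and proves Theorem \ref{thm: hyperfinite}.
\item \S \ref{sec: positive} proves Proposition \ref{prop: positive} and compares our factors with the familiar nonseparable ones.
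\end{itemize}

\section{Towers of groups} \label{sec: towers}

\subsection{Construction of towers}

We begin by isolating the structure that the two groups have in common.

\begin{defn}
Let $\kappa$ be an uncountable regular cardinal. A \emph{tower of length $\kappa$} is a group $G$ with an increasing chain of subgroups $(G_\alpha)_{\alpha < \kappa}$ and infinite abelian subgroups $(Z_\alpha)_{\alpha < \kappa}$ such that:
\begin{enumerate}
\item $G_0 = \{1\}$, $G = \bigcup_{\alpha < \kappa} G_\alpha$, and $G_\alpha = \bigcup_{\beta < \alpha} G_\beta$ for limit ordinals $\alpha$.
\item $G_\alpha$ and $Z_\alpha$ commute and intersect trivially.
\item $L_\alpha := G_\alpha \times Z_\alpha$ is an almost malnormal subgroup of $G_{\alpha+1}$.
\end{enumerate}
We write $H_\alpha$ for the subgroup generated by $G_\alpha$ and all the groups $Z_\beta$, $\beta < \kappa$.
\end{defn}

The groups $Z_\beta$ commute with each other, because $Z_\beta \subseteq G_\gamma$ for $\beta < \gamma$. Hence $Z_\beta$ is central in $H_\alpha$ whenever $\beta \geq \alpha$.

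\begin{ex}[The free tower] \label{ex: free}
Let $Z_\alpha$ and $\langle a_\alpha \rangle$ be infinite cyclic groups, and put
\[
\Lambda_{\alpha+1} = (\Lambda_\alpha \times Z_\alpha) * \langle a_\alpha \rangle,
\]
starting from the trivial group and taking unions at limit stages. A free factor is malnormal, so $\Lambda = \bigcup_{\alpha < \kappa} \Lambda_\alpha$ is a tower. It has cardinality $\kappa$. It is icc, since for $1 \neq s \in \Lambda_\alpha$ the conjugates $a_\alpha^n s a_\alpha^{-n}$ are distinct.
\end{ex}

\begin{ex}[The locally finite tower] \label{ex: wreath}
Let $\kappa = \omega_1$ and $Z_\alpha = \bigoplus_{\N} \Z/2\Z$. With $L_\alpha = \Gamma_\alpha \times Z_\alpha$, put
\[
\Gamma_{\alpha+1} = \Bigl( \bigoplus_{L_\alpha} \Z/2\Z \Bigr) \rtimes L_\alpha,
\]
where $L_\alpha$ acts by left translation. If $f$ is a nonzero element of the direct sum, then $L_\alpha \cap fL_\alpha f^{-1}$ is the stabilizer of the support of $f$, which is finite. So $L_\alpha$ is almost malnormal, and $\Gamma = \bigcup_{\alpha < \omega_1} \Gamma_\alpha$ is a tower. Each $\Gamma_\alpha$ is countable and locally finite, since both properties pass to extensions and countable increasing unions. For $1 \neq s \in \Gamma_\alpha$, conjugating by the generator $\delta_l$ of the $l$th summand gives $(\delta_l + \delta_{sl})s$. This takes infinitely many values as $l$ ranges over $L_\alpha$, so $\Gamma$ is icc.
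\end{ex}

The subgroup $H_\alpha$ is far from malnormal, but the following substitute is enough for us.

\begin{lemma} \label{lem: finite stabilizers}
In any tower, $G_\alpha \cap gH_\alpha g^{-1}$ is finite for every $g \in G \setminus H_\alpha$.
\end{lemma}

\begin{proof}
An element of $H_\alpha \setminus G_\alpha$ has the form $s z_1 \cdots z_k$, where $s \in G_\alpha$, $1 \neq z_i \in Z_{\gamma_i}$, and $\alpha \leq \gamma_1 < \dots < \gamma_k$. It does not belong to $G_{\gamma_k}$, since $G_{\gamma_k} \cap Z_{\gamma_k} = \{1\}$. If it belongs to $G_{\beta+1}$, we must therefore have $\gamma_k \leq \beta$. This shows that
\begin{equation} \label{eq: intersection}
H_\alpha \cap G_{\beta+1} \subseteq L_\beta \qquad \text{for } \beta \geq \alpha.
\end{equation}

We now argue by induction on the ordinal $\beta$ such that $g \in G_{\beta+1} \setminus G_\beta$. Note that $\beta \geq \alpha$. Suppose first that $g \in L_\beta$, and write $g = g'z$ with $g' \in G_\beta$ and $z \in Z_\beta \subseteq H_\alpha$. Then $g' \notin H_\alpha$ and $gH_\alpha g^{-1} = g'H_\alpha (g')^{-1}$, so the induction hypothesis applies. Suppose instead that $g \notin L_\beta$. If $s \in G_\alpha \cap gH_\alpha g^{-1}$, then $g^{-1}sg \in L_\beta$ by \eqref{eq: intersection}. Hence $s$ belongs to the finite group $L_\beta \cap gL_\beta g^{-1}$.
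\end{proof}

\subsection{Mixing and normalizers}

Given a tower $G$ and a Hilbert space $K$, we set
\[
\cM = B(K) \ovt L(G), \qquad \cM_\alpha = B(K) \ovt L(G_\alpha), \qquad \cP_\alpha = B(K) \ovt L(H_\alpha).
\]
Let $E_\alpha: \cM \to \cM_\alpha$ and $F_\alpha: \cM \to \cP_\alpha$ be the canonical expectations, so that $E_\alpha \circ F_\alpha = E_\alpha$. The point of these definitions is that
\begin{equation} \label{eq: center}
\cP_\alpha \text{ commutes with the diffuse abelian algebra } L(Z_\alpha).
\end{equation}
For any von Neumann algebra $N \subseteq B(K)$, the tensor product $N \ovt L(G)$ is a subalgebra of $\cM$ containing $L(Z_\alpha)$. This lets us treat factors of all types inside the semifinite algebra $\cM$.

\begin{prop} \label{prop: normalizer}
Let $N \subseteq B(K)$ be a von Neumann algebra, and let $A$ be a masa in $M = N \ovt L(G)$. If $A \subseteq \cP_\alpha$, then $\cN_M(A) \subseteq \cP_{\alpha+1}$, and $\cN_M(A)''$ has diffuse center.
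\end{prop}

The proof rests on a mixing estimate of the kind used by Dixmier \cite{Dix54} and Popa \cite{Pop83}. We will need it again in \S \ref{sec: abelian}.

\begin{lemma} \label{lem: mixing}
Let $\xi, \eta \in L^2(\cM)$ with $\xi \perp L^2(\cP_\alpha)$. Let $(x_n)$ be a bounded sequence in $\cM_\alpha$ converging weakly to $0$, and let $(b_n)$ be a bounded sequence in $\cP_\alpha$. Then $\ip{x_n \xi, \eta b_n} \to 0$.
\end{lemma}

\begin{proof}
By linearity and boundedness, we may assume that $\xi = e_{ij} \otimes u_g$ with $g \notin H_\alpha$ and that $\eta = e_{kl} \otimes u_h$. Then
\[
\ip{x_n \xi, \eta b_n} = \sum_{s \in G_\alpha \cap hH_\alpha g^{-1}} \hat{x}_n(s)_{ki} \, \overline{\hat{b}_n(h^{-1}sg)_{lj}}.
\]
If $s$ and $s'$ both occur in this sum, then $s^{-1}s' \in G_\alpha \cap gH_\alpha g^{-1}$. So the sum is finite by Lemma \ref{lem: finite stabilizers}, and each of its terms tends to $0$.
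\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: normalizer}]
By \eqref{eq: center} and maximality, $A$ contains $L(Z_\alpha)$. Choose distinct elements $z_n \in Z_\alpha$. The unitaries $x_n = u_{z_n}$ lie in $A \cap \cM_{\alpha+1}$ and tend weakly to $0$.

Let $v \in \cN_M(A)$ and put $b_n = v^*x_nv \in A \subseteq \cP_{\alpha+1}$. Since $x_n v = vb_n$ and $F_{\alpha+1}$ is bimodular, the element $w = v - F_{\alpha+1}(v)$ satisfies $x_n w = w b_n$. Let $p \in B(K)$ be a finite-rank projection. Then $\xi = pw$ belongs to $L^2(\cM) \ominus L^2(\cP_{\alpha+1})$, and $x_n \xi = \xi b_n$ because $p$ commutes with $x_n$. By Lemma \ref{lem: mixing},
\[
\norm{\xi}_2^2 = \ip{x_n \xi, \xi b_n} \to 0.
\]
As $p$ was arbitrary, $w = 0$ and $v \in \cP_{\alpha+1}$. Finally, by \eqref{eq: center}, the center $\cN_M(A)' \cap M$ of $\cN_M(A)''$ contains $L(Z_{\alpha+1})$, so it is diffuse.
\end{proof}

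\section{Injective subalgebras} \label{sec: injective}

Throughout this section, $G = \Lambda$ is the free tower of Example \ref{ex: free}. Our goal is the following statement.

\begin{prop} \label{prop: injective}
Suppose that $\dim K < \kappa$. Then every injective von Neumann subalgebra of $\cM = B(K) \ovt L(\Lambda)$ is contained in $\cP_\alpha$ for some $\alpha < \kappa$.
\end{prop}

\subsection{The Bass--Serre tree}

Let $Z = \bigoplus_{\beta < \kappa} Z_\beta$. Collecting the relations from all stages of the construction gives the presentation
\[
\Lambda = \langle Z, \ a_\alpha \ (\alpha < \kappa) \mid a_\alpha z a_\alpha^{-1} = z \text{ for } z \in Z_\beta \text{ and } \beta > \alpha \rangle.
\]
Thus $\Lambda$ is the fundamental group of a graph of groups with a single vertex group $Z$ and one loop for each $\alpha < \kappa$. Let $V = \Lambda/Z$ be the vertex set of its Bass--Serre tree \cite[\S I.5]{Ser80}, with base vertex $o = Z$. Each edge is labeled by the index of the loop that it covers, and $\Lambda$ preserves the labels. The vertices joined to $ho$ by an edge with label $\gamma$ are those of the form $hza_\gamma^{\pm 1}o$ with $z \in Z$.

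For an edge $e$, let $S_e \subseteq V$ be the set of vertices that $e$ separates from $o$. For $S \subseteq V$, let $P_S$ be the projection of $K \otimes \ell^2(\Lambda)$ onto
\[
K \otimes \ell^2(\{h \in \Lambda : h^{-1}o \in S\}).
\]
Let $\rho_g$ be the right translation $\rho_g(\eta \otimes \delta_h) = \eta \otimes \delta_{hg^{-1}}$. Then $\rho_g$ commutes with $\cM$, and $\rho_g P_S \rho_g^* = P_{gS}$.

\begin{lemma} \label{lem: tree}
If $g \notin H_\alpha$, then there are edges $e$ and $f$ with labels at least $\alpha$ such that
\[
\rho_g = P_{S_e} \rho_g + \rho_g P_{S_f}.
\]
\end{lemma}

\begin{proof}
The group $H_\alpha$ is generated by $Z$ and the elements $a_\gamma$ with $\gamma < \alpha$. If all edges on the geodesic from $o$ to $go$ had labels less than $\alpha$, then induction along the geodesic would give $g \in H_\alpha$. So some edge $e$ on it has label at least $\alpha$. The edge $f = g^{-1}e$ has the same label. Since $V \setminus S_f$ is the side of $f$ containing $o$, its image under $g$ is the side of $e$ containing $go$, which is $S_e$. Therefore $\rho_g (1 - P_{S_f}) = P_{S_e} \rho_g$.
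\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: injective}]
Let $Q \subseteq \cM$ be injective, and let $Q'$ be its commutant on $K \otimes \ell^2(\Lambda)$. There is a conditional expectation
\[
\Phi: B(K \otimes \ell^2(\Lambda)) \to Q'.
\]
Note that $\Phi(\rho_g) = \rho_g$ for all $g \in \Lambda$.

Fix a unit vector $\eta \in K$ and let $\xi = \eta \otimes \delta_1$. The formula $\mu(S) = \ip{\Phi(P_S)\xi,\xi}$ defines a finitely additive probability measure on $V$. The sets $S_e$, for edges $e$ at a given distance from $o$, are pairwise disjoint, so at most $n$ of them have measure at least $1/n$. Hence only countably many edges satisfy $\mu(S_e) > 0$. Since $\kappa$ is regular and uncountable, there is $\alpha(\eta) < \kappa$ such that $\mu(S_e) = 0$ for every edge with label at least $\alpha(\eta)$.

Let $x \in Q$ with $0 \leq x \leq 1$, and define $\omega(T) = \ip{\Phi(T)x\xi,\xi}$. For $T \geq 0$, the positive operators $\Phi(T)$ and $x$ commute, so $0 \leq \Phi(T)x \leq \Phi(T)$. Thus $\omega$ is a positive functional with $\omega(P_S) \leq \mu(S)$. If $g \notin H_{\alpha(\eta)}$, then Lemma \ref{lem: tree} and the Cauchy--Schwarz inequality give $\omega(\rho_g) = 0$. On the other hand,
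\[
\omega(\rho_g) = \ip{\rho_g x \xi, \xi} = \ip{x(\eta \otimes \delta_1), \eta \otimes \delta_g} = \ip{\hat{x}(g)\eta,\eta}.
\]
By linearity, $\ip{\hat{x}(g)\eta,\eta} = 0$ for all $x \in Q$ and $g \notin H_{\alpha(\eta)}$.

The unit sphere of $K$ has a dense subset of cardinality less than $\kappa$. By regularity, some $\alpha < \kappa$ exceeds $\alpha(\eta)$ for every $\eta$ in this subset. Then $\hat{x}(g) = 0$ for all $x \in Q$ and $g \notin H_\alpha$, which means that $Q \subseteq \cP_\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

It remains to combine the two trapping results.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $N \subseteq B(K)$ with $\dim K < \kappa$, so that $M = N \ovt L(\Lambda)$ is a subalgebra of $\cM$. By Proposition \ref{prop: injective}, an injective subalgebra of $M$ lies in some $\cP_\alpha$. It therefore commutes with $L(Z_\alpha) \subseteq M$, which proves (1). Abelian algebras are injective, so every masa of $M$ also lies in some $\cP_\alpha$. Hence (2) follows from Proposition \ref{prop: normalizer}.
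\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: types}]
Take $\kappa = \aleph_1$, let $N \cong N \ovt R$ be a separable factor of the required type, and let $M = N \ovt L(\Lambda)$. This factor is $\sigma$-finite and has density character $\aleph_1$. It has the same type as $N$. Indeed, this is clear in type $\mathrm{II}$, and in type $\mathrm{III}$ the continuous core of $M$ is the tensor product of the core of $N$ with $L(\Lambda)$, so the flow of weights is unchanged. Theorem \ref{thm: main} gives the first assertion.

Suppose that $Q \subseteq M$ is maximal injective, and let $C \subseteq Q' \cap M$ be diffuse and abelian. Averaging over the unitary group of $C$ with an invariant mean gives a conditional expectation from $Q'$ onto $(Q \vee C)'$. So $Q \vee C$ is injective, and by maximality $C$ lies in the center of $Q$.
\end{proof}

\section{Abelian subalgebras and hyperfinite examples} \label{sec: abelian}

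Proposition \ref{prop: injective} cannot hold for the locally finite tower, since in that case $\cM$ is itself injective. We now show that it remains true for abelian subalgebras. Throughout this section, $K$ is separable and $G$ is a tower of length $\omega_1$ in which each $G_\alpha$ is countable.

\begin{prop} \label{prop: abelian}
Every abelian von Neumann subalgebra of $\cM = B(K) \ovt L(G)$ is contained in $\cP_\alpha$ for some $\alpha < \omega_1$.
\end{prop}

\subsection{A closing-off argument}

Given an uncountable family of operators, we will find one member that is imitated by a sequence of members from an earlier stage of the tower. The proof is a standard closing-off argument; see \cite{Far19} for many uses of this technique in operator algebras.

\begin{lemma} \label{lem: closing off}
Let $y_{\gamma,k} \in \cM$ be contractions, indexed by $\gamma < \omega_1$ and $k \in \N$. Then there are countable ordinals $\alpha$ and $(\gamma_n)_{n \geq 1}$ such that, for every $k$, the elements $y_{\gamma_n,k}$ belong to $\cM_\alpha$ and converge weakly to $E_\alpha(y_{\alpha,k})$.
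\end{lemma}

\begin{proof}
For $\beta < \omega_1$, let $I_\beta$ be the countable set of quadruples $(k,i,j,g)$ with $g \in G_\beta$. Each $\gamma < \omega_1$ determines a point
\[
c_\beta(\gamma) = \bigl( \hat{y}_{\gamma,k}(g)_{ij} \bigr)_{(k,i,j,g) \in I_\beta}
\]
of the second countable space $\C^{I_\beta}$. Choose a countable set $D_\beta \subseteq \omega_1$ such that $c_\beta(D_\beta)$ is dense in the range of $c_\beta$.

Since $K$ is separable, each element of $\cM$ has only countably many nonzero Fourier coefficients, and so it lies in some $\cM_\beta$. We can therefore choose $\beta_1 < \beta_2 < \cdots$ such that $y_{\gamma,k} \in \cM_{\beta_{n+1}}$ for all $\gamma \in D_{\beta_n}$ and all $k$. Let $\alpha = \sup_n \beta_n$. Then $I_\alpha = \bigcup_n I_{\beta_n}$, so there are finite sets $J_n \subseteq I_{\beta_n}$ increasing to $I_\alpha$. Pick $\gamma_n \in D_{\beta_n}$ such that $c_{\beta_n}(\gamma_n)$ and $c_{\beta_n}(\alpha)$ differ by less than $1/n$ at each coordinate in $J_n$.

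For $g \in G_\alpha$, the entries of $\hat{y}_{\gamma_n,k}(g)$ converge to those of $\hat{y}_{\alpha,k}(g)$. For $g \notin G_\alpha$, they vanish. This is the asserted weak convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm: hyperfinite}}

We apply Lemma \ref{lem: mixing} to the sequence supplied by Lemma \ref{lem: closing off}. Because $\Tr$ may be infinite, we also have to prevent the columns of this sequence from escaping to infinity in $K$. That is the purpose of the projections $p_m$ below.

\begin{proof}[Proof of Proposition \ref{prop: abelian}]
Suppose that an abelian subalgebra $A$ lies in no $\cP_\gamma$. For each $\gamma < \omega_1$, choose a self-adjoint contraction $y_\gamma \in A \setminus \cP_\gamma$. Let $0 = p_0 \leq p_1 \leq \cdots$ be finite-rank projections in $B(K)$ increasing to $1$. Apply Lemma \ref{lem: closing off} to the families consisting of $y_\gamma$ and the elements $y_\gamma(1-p_m)y_\gamma$ for $m \geq 0$, and obtain $\alpha$ and $(\gamma_n)$.

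The element $d = E_\alpha(y_\alpha)$ is the weak limit of $y_{\gamma_n}$, so it belongs to $A \cap \cM_\alpha$. Put
\[
x = y_\alpha - d, \qquad x_n = y_{\gamma_n} - d, \qquad w = y_\alpha - F_\alpha(y_\alpha) = x - F_\alpha(x).
\]
These elements are self-adjoint of norm at most $2$, and $w \neq 0$. The sequence $x_n$ lies in $A \cap \cM_\alpha$ and tends weakly to $0$. Each $x_n$ commutes with $y_\alpha$, and hence with $w$ by bimodularity of $F_\alpha$. Expanding the product, we also obtain the weak convergence
\begin{equation} \label{eq: second moments}
x_n(1-p_m)x_n \to E_\alpha\bigl(y_\alpha(1-p_m)y_\alpha\bigr) - d(1-p_m)d = E_\alpha\bigl(x(1-p_m)x\bigr).
\end{equation}

We claim that $\norm{x_n w p}_2 \to 0$ for each finite-rank projection $p \in B(K)$. For every $m$, we have
\[
\norm{x_n w p}_2^2 = \ip{x_n w p, w x_n p} = \ip{x_n (wp), (wp_m)(x_n p)} + \ip{x_n w p, w(1-p_m)x_n p}.
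\]
The first term on the right tends to $0$ by Lemma \ref{lem: mixing}, with $\xi = wp$, $\eta = wp_m$, and $b_n = x_n p$. The second has absolute value at most $4 \norm{wp}_2 \norm{(1-p_m)x_n p}_2$. Applying the normal functional $\Tr(p \, \cdot \, p)$ to \eqref{eq: second moments} shows that $\norm{(1-p_m)x_n p}_2 \to \norm{(1-p_m)xp}_2$. Hence
\[
\limsup_{n \to \infty} \norm{x_n w p}_2^2 \leq 4 \norm{wp}_2 \norm{(1-p_m)xp}_2.
\]
Since $xp \in L^2(\cM)$, letting $m \to \infty$ proves the claim.

Let $h = E_\alpha(x^2)$. By \eqref{eq: second moments} with $m = 0$, we have $x_n^2 \to h$ weakly. The claim then gives $\Tr(pwhwp) = 0$ for every $p$, so $hw = 0$. Let $q \in \cM_\alpha$ be the projection onto the kernel of $h$. Then $qw = w$, and taking adjoints gives $wq = w$. On the other hand, $F_\alpha(w) = 0$ implies that
\[
h = E_\alpha\bigl(F_\alpha(x)^2\bigr) + E_\alpha(w^2) \geq E_\alpha(w^2).
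\]
Therefore $E_\alpha(w^2) = qE_\alpha(w^2)q \leq qhq = 0$. As $E_\alpha$ is faithful, $w = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hyperfinite}]
Let $\Gamma$ be the tower of Example \ref{ex: wreath}, and represent $N$ on a separable Hilbert space $K$. By Proposition \ref{prop: abelian}, every masa $A$ of $M = N \ovt L(\Gamma)$ lies in some $\cP_\alpha$. By Proposition \ref{prop: normalizer}, $\cN_M(A)''$ has diffuse center.

For the second assertion, choose a factor $N$ of the required type that is generated by an increasing sequence of finite-dimensional subalgebras $N_k$. As in the proof of Corollary \ref{cor: types}, $M$ is a $\sigma$-finite factor of the same type and of density character $\aleph_1$. Since $\Gamma$ is locally finite, the algebras $N_k \otimes L(S)$, for finite subgroups $S \leq \Gamma$, form an upward directed family that generates $M$.
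\end{proof}

\section{Factors with a separable irreducible subalgebra} \label{sec: positive}

In this section, we extend the separable theorem by a Baire category argument. Write $R = \overline{\bigotimes}_{\N} \M_2$. Let $R_n$ be the product of the first $n$ tensor factors, and let $D_n \subseteq R_n$ and $D \subseteq R$ be the diagonal subalgebras. We use Popa's theorem in the following form.

\begin{thm}[{\cite{Pop81}; see also \cite[\S 0]{Pop21}}] \label{thm: Popa}
If $N \subseteq M$ is an irreducible inclusion of separable $\mathrm{II}_1$ factors, then there is an embedding $\theta: R \to N$ such that $\theta(D)$ is a masa in $M$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop: positive}]
Let $N \subseteq M$ be separable and irreducible; it is necessarily a $\mathrm{II}_1$ factor. The embeddings $\theta: R \to N$ form a nonempty Polish space $X$ under pointwise $\norm{\cdot}_2$-convergence. Write $E_B$ for the trace-preserving expectation onto a subalgebra $B$ of $M$. For $x \in M$, the functions
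\[
f_{x,n}(\theta) = \norm{E_{\theta(D_n)' \cap M}(x) - E_{\theta(D_n)}(x)}_2
\]
are continuous on $X$, and they decrease to $\norm{E_{\theta(D)' \cap M}(x) - E_{\theta(D)}(x)}_2$. So the set $X_x$ on which this limit vanishes is a $G_\delta$.

We claim that $X_x$ is dense. Fix $\theta \in X$ and $n \in \N$, let $F = \theta(R_n)$, and let $M_1$ be the separable factor generated by $N$ and $x$. Apply Theorem \ref{thm: Popa} to the irreducible inclusion $F' \cap N \subseteq F' \cap M_1$, and use the resulting embedding to redefine $\theta$ on the tensor factors after the $n$th. We obtain $\theta' \in X$ that agrees with $\theta$ on $R_n$, such that $\theta'(D)$ is a masa in $M_1$. The numbers $f_{x,k}(\theta')$ are the same whether computed in $M_1$ or in $M$, so $\theta' \in X_x$. This proves the claim.

A nonempty Polish space cannot be covered by fewer than $\covm$ meager sets. Hence some $\theta$ belongs to $X_x$ for all $x$ in a $\norm{\cdot}_2$-dense subset of $M$, and then $\theta(D)$ is a masa in $M$. It follows that $\theta(R)' \cap M = \theta(R)' \cap \theta(D) = \C$. Since the normalizer of $D$ generates $R$, the masa $\theta(D)$ is semiregular.

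Finally, suppose that $M$ has no separable irreducible subalgebra, and let $B \subseteq M$ be separable. Assume that $B' \cap M$ has a minimal projection $p$. Choose finitely many partial isometries $v_i \in M$ with $v_i^*v_i \leq p$ and $\sum_i v_i v_i^* = 1$. An element commuting with $B$, $p$, and the $v_i$ is scalar on $p$, and hence is scalar. So these generate a separable irreducible subalgebra, a contradiction. Thus $B' \cap M$ is diffuse, and in particular it contains a unitary of trace zero. As $B$ was arbitrary, $M$ has property Gamma.
\end{proof}

We end by explaining why the classical nonseparable factors without regular masas could not have served in Corollary \ref{cor: types}.

\begin{rmk} \label{rmk: known examples}
If $S$ is uncountable, then every masa of $L(\F_2)$ remains maximal abelian in $L(\F_S)$ \cite{Pop83}. So Theorem \ref{thm: Popa}, applied to $L(\F_2)$, gives a semiregular masa and an irreducible copy of $R$ in $L(\F_S)$.

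Next, let $N$ be a separable $\mathrm{II}_1$ factor and $\cU$ a free ultrafilter on $\N$. Take $D \subseteq R \subseteq N$ with $D$ a masa in $N$, so that $D^{\cU}$ is a masa in $N^{\cU}$. Let $W$ be the group generated by the Pauli matrices in the tensor factors of $R$, and let $\widetilde{W}$ be the image of $W^{\N}$ in the unitary group of $N^{\cU}$. Since $W' \cap N = \C$, for each $x \in N$ of trace zero there is $u \in W$ with $\norm{uxu^* - x}_2 \geq \norm{x}_2$. Choosing such a unitary in each coordinate shows that $\widetilde{W}' \cap N^{\cU} = \C$. The group $\widetilde{W}$ is nilpotent and normalizes $D^{\cU}$. Therefore $\widetilde{W}''$ is an irreducible injective subfactor of $N^{\cU}$, and $D^{\cU}$ is semiregular.
\end{rmk}

\end{document}
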